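\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{mteor}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Ch{\widehat{\mathbb{C}}}
\def\D{\mathbb{D}}
\def\m{\mathcal{M}_{\Gamma}}
\def\F{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\ov{\overline}
\def\sm{\setminus}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The modular Mandelbrot set is a quasiconformal copy\\ of the parabolic Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bullett and Lomonaco constructed a dynamical homeomorphism $\chi$ from the modular Mandelbrot set $\m$ onto the parabolic Mandelbrot set $\mathcal M_1$, and extended it to a homeomorphism of neighbourhoods away from the root. We prove that $\chi$ is the restriction of a quasiconformal homeomorphism of the whole Riemann sphere.

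At the root, $\chi$ is asymptotic to a power map of exponent $3/2$. We deduce that no extension has dilatation less than $2$.
\end{abstract}

\section{Introduction}

A holomorphic correspondence can act as a rational map on one part of the sphere and as a Kleinian group on the rest. Bullett and Penrose \cite{BP} discovered such \emph{matings} in the family of $(2:2)$ correspondences $\F_a:Z\to W$ given by
\begin{equation}\label{corr}
Z^2+Z\,J_a(W)+J_a(W)^2=3,
\end{equation}
where $J_a$ is the M\"obius involution fixing $1$ and $a$. The \emph{modular Mandelbrot set} $\m$ consists of the parameters $a\in\ov\D(4,3)$ for which the limit set of $\F_a$ is connected. Its \emph{root} is $a=7$.

Every $\F_a$ has a parabolic fixed point at $Z=1$. The natural model is therefore the family $Per_1(1)$ of maps $P_A(z)=z+1/z+A$, parametrised by $B=1-A^2$. Its connectedness locus is the \emph{parabolic Mandelbrot set} $\mathcal M_1$, which Petersen and Roesch \cite{PR} showed to be homeomorphic to the classical Mandelbrot set $\mathcal M$. Bullett and Lomonaco proved that for $a\in\m$ the correspondence $\F_a$ mates a member of $Per_1(1)$ with $PSL(2,\mathbb Z)$ \cite{BL1}. They then compared the two parameter spaces.

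\begin{teor}[\cite{BL3}]\label{BL}
There is a homeomorphism $\chi:\m\to\mathcal M_1$, with $\chi(7)=1$, such that for $a\neq7$ the two-to-one branch of $\F_a$ on the backward limit set $\Lambda_{a,-}$ is hybrid equivalent to $P_A$, where $1-A^2=\chi(a)$. It maps the interior of $\m$ conformally onto the interior of $\mathcal M_1$. Once a neighbourhood of the root is removed, it extends to a homeomorphism between open sets.
\end{teor}

This gives no regularity beyond continuity on $\partial\m$. Nor does it give an extension near the root, and the existence of even a continuous extension to a whole pinched neighbourhood of $\m$ is left open in \cite{BL3}. We settle both points.

\begin{mteor}
The homeomorphism $\chi:\m\to\mathcal M_1$ has the following properties:

(i) it is the restriction of a quasiconformal homeomorphism of $\Ch$;

(ii) as $a\to7$ in $\m$, we have $\limsup|\arg(7-a)|=\pi/3$ and
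$$1-\chi(a)\sim2\Big(\frac{7-a}{6}\Big)^{3/2};$$

(iii) every quasiconformal map of a neighbourhood of $a=7$ which agrees with $\chi$ on $\m$ has dilatation at least $2$.
\end{mteor}

\begin{mcor}
Both $\chi$ and $\chi^{-1}$ are H\"older continuous, but $\chi^{-1}$ has no H\"older exponent larger than $2/3$. The set $\partial\m$ has zero area if and only if $\partial\mathcal M_1$ has zero area.
\end{mcor}

So `quasiconformal' cannot be improved to `bi-Lipschitz' in (i). Nor can $\mathcal M_1$ be replaced by $\mathcal M$: the main component of $\m$ is a quasidisc, and the main cardioid is not. We do not determine the least possible dilatation in (i).

\medskip
\noindent\textbf{The quadratic-like case, and other related work.}
Lyubich \cite{Ly} proved that straightening is quasiconformal on primitive copies of $\mathcal M$, and on satellite copies away from the root. He joins two hybrid equivalent maps by a Beltrami path and regards straightening as a holonomy along it. Lomonaco and Petersen \cite{LP1,LP2} showed that roots can be real obstacles: two satellite copies are quasiconformally equivalent exactly when their rotation numbers have the same denominator. In \cite{LP2} they bound the dilatation of the holonomy by that of a dynamical conjugacy.

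We borrow both ideas. We cannot apply the theorems, because they concern quadratic-like germs, and the parabolic point prevents $\F_a$ from being quadratic-like about $\Lambda_{a,-}$. More recent work extends the mating construction to Hecke groups \cite{BLLM} and maps the complement of $\m$ in the Klein combination locus analytically into the hyperbolic plane \cite{BLNSR}. To our knowledge $\chi$ was not known to be quasiconformal, even away from the root.

\medskip
\noindent\textbf{Strategy of proof and layout of paper.}
In Section \ref{families} we choose coordinates in which each of the two families is a fixed function minus the parameter. In Section \ref{surgery} we straighten $\F_a$ by a surgery whose dilatation stays bounded as $a\to7$. The fundamental domain degenerates in this limit. We compensate with an explicit holomorphic motion, based at the root itself, which twists the domain at the scale of the degeneration. The estimates for this motion are in the Appendix.

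The surgery extends $\chi$ to a pinched neighbourhood of $\m$, uniformly quasiregularly off $\partial\m$ (Section \ref{off}). As $\partial\m$ is not known to be removable, it needs a separate argument. We join $\F_a$ to its straightening by a Beltrami disc, and subtract a small constant from each map in the disc (Section \ref{two}). The resulting two-parameter family contains pieces of both original families. Its hybrid classes define a holomorphic motion of $\partial\m$ over the disc minus a discrete set (Section \ref{holonomy}). A blow-up argument removes the punctures and gives a uniform bound. We treat the root by rescaling (Section \ref{root}), complete the proof in Section \ref{final}, and deduce the Corollary in Section \ref{cor}.

\section{The families $\F_a$ and $Per_1(1)$}\label{families}

We write $S_\psi=\{z\ne0:|\arg z|<\psi\}$ and $\D_r=\D(0,r)$. In dynamical planes, closures and boundaries are taken in $\Ch$, and distances are Euclidean.

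\subsection{The family $\F_a$}

We use the coordinates
$$z=\frac{Z-7}{2(Z-1)},\qquad \alpha=\frac{7-a}{a-1}.$$
The parabolic point is now $z=\infty$, the root is $\alpha=0$, and $J_a(z)=-z-\alpha$. Put
$$x(s)=s+\frac1{s+1/2},\qquad y(s)=s+\frac1{s-1/2},\qquad x^\sharp(s)=\frac32+\frac1{s^2-1/4}.$$
The point $z=x(s)$ is $Z(s)=(s^2-3s-3/4)/(s^2+3/4)$, and $(Z(s),Z(-s))$ parametrises the conic $Z^2+ZZ'+Z'^2=3$. Since $x(-s)=-y(s)$, the correspondence \eqref{corr} becomes
$$R_\alpha:\ x(s)\longmapsto y(s)-\alpha .$$
Thus $R_\alpha=R-\alpha$, where $R=R_0$. Direct computation gives
\begin{equation}\label{branches}
\begin{gathered}
R^{-1}(y(s))=\{x(s),x^\sharp(s)\},\\
R(x(s))=\{y(s),-x^\sharp(s)\},\qquad R(x^\sharp(s))=\{y(s),y(-s)\}.
\end{gathered}
\end{equation}
Also $y(s)-x(s)=1/(s^2-1/4)$. So for large $z$ one value of $R_\alpha(z)$ is $z-\alpha+z^{-2}+O(z^{-4})$, and the other is close to $-3/2-\alpha$.

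Let $M$ denote the compact set $\m$ in the coordinate $\alpha$. By \cite[Theorem 3]{BL2} there is $\theta_0\in[\pi/3,\pi/2)$ with
\begin{equation}\label{lune}
M\subset S_{\theta_0}\cup\{0\}.
\end{equation}
The inclusion in the next lemma is proved for a larger range of angles in the Appendix of \cite{BL3}.

\begin{lemma}\label{sector}
Let $\psi\le\pi/2$ be close enough to $\pi/2$. Then $U=R^{-1}(S_\psi)$ is a Jordan domain, and $\ov U\subset S_\psi\cup\{\infty\}$. A branch $R:U\to S_\psi$ is proper of degree two, has critical point $2$, and extends continuously to $\ov U$. For finite $z\in\partial S_\psi$ we have $\dist(z,U)\ge c(1+|z|)^{-2}$, with $c>0$.
\end{lemma}

\begin{proof}
The critical values of $y$ are $y(3/2)=5/2$ and $y(-1/2)=-3/2$. So $y^{-1}(S_\psi)$ is a Jordan domain, on which $y$ has degree two.

Suppose $s\ne1/2,\infty$ and $\re y(s)\ge0$. Then $\re s>0$, and hence $\re x(s)>0$. Moreover $|s+1/2|>1$, since otherwise $\re s<1/2$ and $\re(s-1/2)^{-1}\le-1/2$. The map $x$ is injective on $\{|s+1/2|>1\}\cup\{1/2\}$. Therefore $U$ is a Jordan domain in the right half-plane, and $y\circ x^{-1}$ is the required branch.

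Let $z\in\partial S_\psi$ be large. One preimage of $z$ is close to $3/2$. The other is $z-z^{-2}+O(z^{-4})$, which lies inside $S_\psi$ at distance about $|\sin3\psi|\,|z|^{-2}$ from the boundary. The preimages of the remaining bounded part of $\partial S_\psi$ lie in a compact subset of the open right half-plane which does not depend on $\psi$. They therefore lie in $S_\psi$ when $\psi$ is close to $\pi/2$.
\end{proof}

We shall use several different domains, and must check that they give the same dynamics. Call a Jordan domain $V$ a \emph{trap} for $R_\alpha$ if
$$\infty\in\partial V,\qquad -3/2-\alpha\notin\ov V,\qquad R_\alpha^{-1}(\ov V)\subset V\cup\{\infty\}.$$

\begin{lemma}\label{trap}
Let $\alpha\ne0$, and let $V^u$, $u\in[0,1]$, be traps for $R_\alpha$ moved by an isotopy of $\Ch$. Suppose that, outside a fixed disc, all of them contain a fixed sector about the direction $\alpha$ and omit a fixed sector about $-\alpha$. Then the set of infinite forward orbits of $R_\alpha$ contained in $\ov{V^u}$ does not depend on $u$.
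\end{lemma}

\begin{proof}
Fix an orbit. The set of $u$ for which it lies in $\ov{V^u}$ is closed, and we show that it is open.

While the orbit is large, it must follow the branch $z-\alpha+O(z^{-2})$. This branch carries a large point outside the first sector into the second sector. So the orbit lies in the union of $\{\infty\}$, the first sector and a fixed closed disc. Its part in that disc lies in $R_\alpha^{-1}(\ov{V^u})$, and hence in a compact subset of $V^u$. The orbit therefore stays in $\ov{V^{u'}}$ for $u'$ near $u$.
\end{proof}

For $\re\alpha>0$, the standard fundamental domain of $J_a$ is $S_{\pi/2}-\alpha/2$. By definition, $\Lambda_{a,-}$ consists of the points with an infinite forward orbit in its closure. We may replace this domain by $S_{\pi/2}-\alpha$, because $R_\alpha^{-1}(\ov S_{\pi/2}-\alpha)\subset\ov S_{\pi/2}$. By Lemma \ref{trap}, we may also replace it by $S_\psi-\alpha$, for any $\psi>|\arg\alpha|$ allowed in Lemma \ref{sector}.

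\subsection{$Per_1(1)$}

We write $p_b(z)=z+1/z-b$, so that $B=1-b^2$ is the multiplier of the finite fixed point. Put
$$N=\{b:\ \re b\ge0,\ 1-b^2\in\mathcal M_1\}.$$
Suppose that the critical point $-1$ lies in a parabolic basin $\mathcal A_b$ of $\infty$, as it does when $\re b>0$ or $b=0$. Put $K_b=\Ch\sm\mathcal A_b$. Let $\Phi_b$ be the Fatou coordinate on $\mathcal A_b$, normalised by $\Phi_b(-1)=0$. Then $1\in K_b$ if and only if $K_b$ is connected, if and only if $b\in N$. In that case $p_b|\mathcal A_b$ is conformally conjugate to $h(z)=(3z^2+1)/(z^2+3)$ on $\D$.

The set $\mathcal M_1$ is a full continuum containing $\ov\D$ (see \cite{Mil}). By Montel's theorem, parameters with a superattracting cycle accumulate at every point of $\partial N$.

Buff and Epstein \cite{BE} proved the following. If the immediate basin of a multiple fixed point, with one petal and holomorphic index $\iota$, contains a single grand orbit class of critical points, then $\re(1-\iota)>1/\pi^2$. For $p_b$ we have $1-\iota=1/b^2$, and so
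\begin{equation}\label{BE}
N\subset S_{\pi/4}\cup\{0\}.
\end{equation}

On the connected open set $\{b:1-b^2\notin\mathcal M_1\}$ we define the holomorphic function $\cE(b)=\Phi_b(1)$. In the coordinate $w=-z/b$, the map $p_b$ is $w+1+1/(b^2w)$, with critical values $1\mp2/b$. Hence $\cE(b)\sim-4/b$ as $b\to\infty$, and $\cE$ is not constant.

\subsection{Quasiconformal tools and rigidity}

We count constant maps as quasiregular. We use the following facts.

\begin{itemize}
\item[(Q1)] A holomorphic motion of a set extends to its closure \cite{MSS}. Over a disc, it extends to a holomorphic motion of $\Ch$ \cite{Sl}. Over any complex manifold, it does so near the base point \cite{BR,Mit}. A holomorphic motion of $\Ch$ consists of quasiconformal maps, whose Beltrami coefficients depend holomorphically on the parameter.
\item[(Q2)] (Rickman \cite{Ri}.) Suppose that a homeomorphism between plane domains is quasiconformal off a relatively closed set $C$, and agrees on $C$ with a quasiconformal map. Then it is quasiconformal, and the two derivatives agree almost everywhere on $C$.
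\item[(Q3)] (Compare \cite[Chapter IV]{DH}.) Let $T_\alpha$ be $Q$-quasiconformal homeomorphisms of $\C$ depending holomorphically on $\alpha$, and let $w(\alpha)$ be holomorphic. Then $\xi(\alpha)=T_\alpha^{-1}(w(\alpha))$ is $Q$-quasiregular. In the smooth case this is seen by applying $\partial/\partial\bar\alpha$ to $T_\alpha(\xi(\alpha))=w(\alpha)$. The general case follows by mollifying the Beltrami coefficients.
\item[(Q4)] (See \cite[II.8]{LV}.) A quasiconformal map of a domain agrees, on any given compact subset, with a quasiconformal homeomorphism of $\Ch$. An orientation-preserving quasisymmetric embedding of a closed quasidisc extends to such a homeomorphism.
\end{itemize}

A \emph{hybrid equivalence} between two maps with connected filled Julia sets $K$ and $K'$ is a quasiconformal homeomorphism $\phi$ of $\Ch$ such that $\phi(K)=K'$, such that $\bar\partial\phi=0$ almost everywhere on $K$, and which is a conjugacy on a neighbourhood of $K$ minus a finite set. The surgery of \cite{BL3} produces equivalences of this kind. Parts (a) and (b) of the next lemma are due to Lomonaco \cite{L1,L2}. We include proofs in the form we need.

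\begin{lemma}\label{rigid}
We have $b=b'$ in each of the following cases:

(a) $b,b'\in N$, and $p_b$ is hybrid equivalent to $p_{b'}$;

(b) $b\in\partial N\sm\{0\}$, and a quasiconformal homeomorphism of $\Ch$ fixing $\infty$ and $\pm1$ conjugates $p_b$ to $p_{b'}$;

(c) $1-b^2\notin\mathcal M_1$, and there is a conjugacy as in (b) which is conformal on $\mathcal A_b$.
\end{lemma}

\begin{proof}
(a) Let $\phi$ be the hybrid equivalence, and let $\psi:\mathcal A_b\to\mathcal A_{b'}$ be the conformal conjugacy. Transported to $\D$, the quasiconformal map $\psi^{-1}\circ\phi$ extends to a homeomorphism $u$ of $\ov\D$. By the theorems of Fatou and Riesz, almost every radius corresponds to a ray which lands outside the exceptional finite set. Hence $u$ commutes with $h$ on $\partial\D$. Since $h|\partial\D$ is conjugate to angle doubling, $u$ is the identity on $\partial\D$.

It follows that $\psi^{-1}\circ\phi$ moves points a bounded hyperbolic distance. The map equal to $\phi$ on $K_b$ and to $\psi$ on $\mathcal A_b$ is therefore a homeomorphism. By (Q2) it is a M\"obius conjugacy, and it fixes $\infty$ and $\pm1$.

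(b), (c) Let $\mu$ be the Beltrami coefficient of the conjugacy. Integrating $t\mu$ gives a family $p_{b(t)}$, where $b(t)$ is holomorphic on a disc, $b(0)=b$ and $b(1)=b'$. In case (b) this function takes values in $N$. In case (c) the function $\cE(b(t))$ is constant. In both cases $b(t)$ is constant, by the open mapping theorem.
\end{proof}

\section{The surgery}\label{surgery}

Fix $\theta\in(\theta_0,\pi/2)$ and $r_0>4$ with $M\subset\D_{r_0}$. Our parameter space is
$$\Omega=S_\theta\cap\D_{r_0}.$$
It contains $M\sm\{0\}$ and is not truncated at the root. Take $\hat\theta\in(\theta,\pi/2)$ close to $\pi/2$, and put $S=S_{\hat\theta}$ and $U=R^{-1}(S)$.

\subsection{A holomorphic motion based at the root}

For $\gamma\in S_\theta\cup\{0\}$ define
$$\Theta_\gamma(s)=s\big(1+\gamma\max(|s|^2-100,\,0)\big).$$
This is an odd homeomorphism of $\Ch$, equal to the identity for $|s|\le10$. Define homeomorphisms $\Theta^+_\gamma$ and $\Theta^-_\gamma$ of $\Ch$ by
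$$\Theta_\gamma^+\circ y=y\circ\Theta_\gamma,\qquad \Theta_\gamma^-\circ x=x\circ\Theta_\gamma,\qquad \Theta^-_\gamma\circ x^\sharp=x^\sharp\circ\Theta_\gamma\qquad\text{on }\{|s|>10\},$$
and by the identity elsewhere. The third equation makes sense because $x^\sharp$ is even and $\Theta_\gamma$ is odd. It defines $\Theta^-_\gamma$ on a neighbourhood of $3/2$ of radius less than $1/99$. By \eqref{branches},
\begin{equation}\label{commute}
R^{-1}\circ\Theta^+_\gamma=\Theta^-_\gamma\circ R^{-1}\quad\text{on }\ov S.
\end{equation}

Next put
$$u(z)=\epsilon^{-1}\big(1+(\im z)^2\big)\big(\re z-|\im z|\cot\hat\theta\big).$$
Let $\beta=1-u$ on the \emph{collar} $\{0\le u\le1\}$. Let $\beta=1$ where $u<0$, and $\beta=0$ where $u>1$. Thus $\beta=1$ off $S$. By Lemma \ref{sector}, $\beta=0$ on $U$ if $\epsilon$ is small. For a small constant $\kappa>0$ and $\alpha\in\Omega$, define
$$\tau_\alpha=(1-\beta)\,\Theta^-_{\kappa\alpha}+\beta\,(\Theta^+_{\kappa\alpha}-\alpha),\qquad U_\alpha=\tau_\alpha(U),\qquad V_\alpha=\tau_\alpha(S).$$
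For each $z$, the point $\tau_\alpha(z)$ depends holomorphically on $\alpha$.

\begin{prop}\label{motion}
We can choose $\hat\theta$ and $\epsilon$ so that the following hold for every sufficiently small $\kappa>0$.

(i) The maps $\tau_\alpha$, $\alpha\in\Omega$, are quasiconformal homeomorphisms with uniformly bounded dilatation.

(ii) There is $c>0$ such that $\dist(U_\alpha,\C\sm V_\alpha)\ge c|\alpha|$ for all $\alpha\in\Omega$.

(iii) For fixed $\alpha$, the Beltrami coefficient of $\tau_4\circ\tau_\alpha^{-1}$ is $O(|z|^{-2/3})$ as $z\to\infty$.

(iv) The curve $\partial V_4$ consists of two piecewise $C^1$ arcs from $-4$ to $\infty$. Their tangent directions satisfy $\pi/4<\pm\arg<\pi/2$ and tend to $e^{\pm i\hat\theta}$.
\end{prop}

The proof is in the Appendix. We fix such a choice. We have $V_\alpha=\Theta^+_{\kappa\alpha}(S)-\alpha$ and $U_\alpha=\Theta^-_{\kappa\alpha}(U)$, so $U_\alpha=R_\alpha^{-1}(V_\alpha)$ by \eqref{commute}. The map
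$$f_\alpha=\Theta^+_{\kappa\alpha}\circ R\circ(\Theta^-_{\kappa\alpha})^{-1}-\alpha:\ U_\alpha\to V_\alpha$$
is a continuous branch of $R_\alpha$, and hence is holomorphic. It is proper of degree two, with critical point $2$. It satisfies $f_\alpha\circ\tau_\alpha=\tau_\alpha\circ R$ on $\partial U$.

\begin{lemma}\label{same}
Let $\alpha\in\Omega$. The infinite orbits of $f_\alpha$ in $\ov{U_\alpha}$ are the infinite forward orbits of $R_\alpha$ in $\ov S-\alpha$. In particular their union is $\Lambda_{a,-}$. If $\alpha=\alpha_0+\lambda$, where $\alpha_0\in\Omega$ and $\lambda$ is small enough, the same is true of $f_{\alpha_0}-\lambda:U_{\alpha_0}\to V_{\alpha_0}-\lambda$.
\end{lemma}

\begin{proof}
Consider the domains $\Theta^+_\gamma(S)-\alpha$, as $\gamma$ moves along segments from $0$ to $\kappa\alpha$ and then to $\kappa\alpha_0$. They are traps for $R_\alpha$. On the first segment this follows from Lemma \ref{sector} and from Proposition \ref{motion} with smaller values of $\kappa$. On the second it follows from Proposition \ref{motion}(ii).

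On a large circle, such a domain is, up to a small error, the sector $S$ turned through an angle between $0$ and $\arg\gamma$. Since $\theta<\hat\theta<\pi/2$, the hypotheses of Lemma \ref{trap} hold.
\end{proof}

\subsection{The model map and the tubing}

Our model is the rational map $g(s)=y(s)-4$, which is conjugate to $p_4$ by a translation. Put $V_*=V_4$ and $W_*=g^{-1}(V_*)$. By Proposition \ref{motion}(iv), $V_*+4$ lies in the right half-plane. So, as in Lemma \ref{sector}, $W_*$ is a Jordan domain, $g:W_*\to V_*$ has degree two, and $x$ maps $\ov{W_*}$ homeomorphically onto $\ov{U_4}$. We have $f_4\circ x=g$ on $\ov{W_*}$.

Proposition \ref{motion}(iv) also gives $\dist(V_*+4,\C\sm V_*)\ge4/\sqrt2$. Each $s\in W_*$ is within distance $3/2$ of $V_*+4$, since either $|s-y(s)|\le1$ or $|s|\le3/2$. Hence $\dist(W_*,\C\sm V_*)>1$.

The domain $E=\Ch\sm\ov{W_*}$ is therefore forward invariant under $g$. It contains a left half-plane and the critical point $-1/2$, and it lies in the parabolic basin. Let $\Phi_*$ be the Fatou coordinate of $g$ with $\Phi_*(-1/2)=0$.

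\begin{lemma}\label{base}
There is a quasiconformal homeomorphism $T_*$ of $\Ch$ which equals $x$ on $\ov{W_*}$, equals the identity off $V_*$, and has derivative $I+O(1/|s|)$ near $\infty$.
\end{lemma}

\begin{proof}
Let $\beta_*$ be a smooth function with bounded gradient, equal to $1$ on $W_*$ and to $0$ off $V_*$. For large $s$ put $T_*(s)=s+\beta_*(s)/(s+1/2)$.

Cut the strip $V_*\sm\ov{W_*}$ by two distant horizontal segments. It remains to define $T_*$ on the bounded piece, and the boundary values there are prescribed. This piece and its intended image are bounded by piecewise $C^1$ Jordan curves. The boundary map is locally bi-Lipschitz except at $s=1/2$, where $x(s)-3/2=(s-1/2)^2/(s+1/2)$. At that point $W_*$ has angle $2\hat\theta<\pi$, and $U_4$ has angle $4\hat\theta<2\pi$. So neither curve has a cusp, and the boundary map is quasisymmetric. It therefore extends quasiconformally.
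\end{proof}

Define $T_\alpha=\tau_\alpha\circ\tau_4^{-1}\circ T_*$ for $\alpha\in\Omega$. These maps depend holomorphically on $\alpha$, and there is a constant $Q>1$ such that \emph{all of them are $Q$-quasiconformal}. We put $k=(Q-1)/(Q+1)$. For each fixed $\alpha$, Proposition \ref{motion}(iii) gives
\begin{equation}\label{decay}
|\mu_{T_\alpha^{-1}}(z)|=O(|z|^{-2/3})\quad\text{as }z\to\infty,
\end{equation}
where $\mu_T$ denotes the Beltrami coefficient of a map $T$.

\subsection{Surgery construction}

A \emph{tubed map} is a pair $(f,T)$ of the following kind. The \emph{tubing} $T$ is a quasiconformal homeomorphism of $\Ch$ fixing $\infty$. The map $f$ is holomorphic and proper of degree two from $U_f=T(W_*)$ onto $V_f=T(V_*)$. It is continuous on $\ov{U_f}$, and $f\circ T=T\circ g$ on $\partial W_*$.

We write $c_f$ for the critical point of $f$, and $K(f)$ for the set of points whose orbit stays in $\ov{U_f}$. Each $(f_\alpha,T_\alpha)$ is a tubed map. The next proposition adapts the Straightening Theorem of \cite{DH}, as is done in \cite{L1,BL3}.

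\begin{prop}\label{straight}
Let $(f,T)$ be a tubed map. Define $F=f$ on $U_f$ and $F=T\circ g\circ T^{-1}$ elsewhere. There are a unique $b=b(f,T)$ and a unique quasiconformal conjugacy $\phi$ from $F$ to $p_b$ such that $\phi(\infty)=\infty$, $\phi(c_f)=1$, the map $\phi\circ T$ is conformal on $E$, and $\bar\partial\phi=0$ almost everywhere on $K(f)$. Moreover:

(i) the dilatation of $\phi$ is at most that of $T$;

(ii) $\Phi_b\circ\phi\circ T=\Phi_*$ on $E$, the set $\phi(T(E))$ contains an attracting petal of $p_b$, and $\phi(K(f))=K_b$;

(iii) $b\in N$ if and only if $c_f\in K(f)$. In that case $b$ is the only point of $N$ for which $f$ is hybrid equivalent to $p_b$, so it does not depend on $T$.
\end{prop}

\begin{proof}
Since $\partial U_f$ is a quasicircle, $F$ is quasiregular of degree two. Take the Beltrami coefficient of $T^{-1}$ outside $U_f$, pull it back by the iterates of $f$, and extend it by $0$ on $K(f)$. The result is $F$-invariant. Let $\phi$ integrate it, sending $\infty$, $c_f$, $T(-1/2)$ to $\infty$, $1$, $-1$. Then $\phi\circ F\circ\phi^{-1}(z)=\ell(z+1/z)-b$ for some $\ell$ and $b$.

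The map $\phi\circ T$ carries the $g$-invariant half-line $(-\infty,-6]$ to an invariant curve tending to $\infty$. Orbits on this curve grow at most polynomially, since $\phi\circ T$ is H\"older continuous on the sphere. So $\infty$ is not attracting, and the Snail Lemma gives $\ell=1$.

Thus $\phi\circ T$ is a conformal conjugacy on $E$. By the uniqueness of Fatou coordinates it sends a petal onto a petal, and $\Phi_b\circ\phi\circ T=\Phi_*$. The complement of $K(f)$ is the union of the preimages of $T(E)$, which proves (ii). Part (iii) follows from (ii) and Lemma \ref{rigid}(a). Part (i) and uniqueness are immediate from the construction.
\end{proof}

\begin{lemma}\label{limit}
Let $(f_j,T_j)$ and $(f,T)$ be tubed maps. Suppose that $T_j\to T$ with bounded dilatation, and that $f_j\to f$ locally uniformly on $U_f$. Then, along a subsequence, $b(f_j,T_j)$ converges to some $b'\in\C$. With $b=b(f,T)$, there is a quasiconformal conjugacy from $p_b$ to $p_{b'}$ which fixes $\infty$ and $\pm1$ and is conformal on $\mathcal A_b$.
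\end{lemma}

\begin{proof}
Along a subsequence, the straightening maps $\phi_j$ converge to a quasiconformal homeomorphism $\phi'$. It conjugates $F$ to some $p_{b'}$, and $\phi'\circ T$ is conformal on $E$. The map $\phi'\circ\phi^{-1}$ has the required properties.
\end{proof}

\section{The map $\chi$ is quasiconformal}

Define $X:\Omega\to\C$ by $X(\alpha)=b(f_\alpha,T_\alpha)$. By Lemma \ref{same}, Proposition \ref{straight}(iii) and Theorem \ref{BL},
$$X^{-1}(N)=M\sm\{0\},\qquad 1-X(\alpha)^2=\chi(a)\quad\text{for }\alpha\in M\sm\{0\}.$$
So $X$ is a homeomorphism from $M\sm\{0\}$ onto $N\sm\{0\}$, and is conformal between their interiors. The map $X$ omits $0$. It also omits the rest of $-N$, since $-1$ lies in the parabolic basin of $p_{X(\alpha)}$. In particular it omits $[-1,0]$.

\subsection{Continuity, and quasiregularity off $M$}\label{off}

The following argument is the one of \cite{DH,BL3}, but it now gives a uniform constant.

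\begin{prop}\label{outside}
The map $X$ is continuous on $\Omega$ and $Q$-quasiregular on $\Omega\sm M$. It is a homeomorphism near each point of $M\sm\{0\}$.
\end{prop}

\begin{proof}
Continuity at points of $\partial M$ and of $\Omega\sm M$ follows from Lemma \ref{limit} and Lemma \ref{rigid}(b),(c).

Let $\alpha_0\in\Omega\sm M$, and let $n$ be the least integer with $f_{\alpha_0}^n(2)\notin U_{\alpha_0}$. By (Q3), $\xi(\alpha)=T_\alpha^{-1}(f_\alpha^n(2))$ is $Q$-quasiregular near $\alpha_0$. Where $\xi(\alpha)\notin W_*$, Proposition \ref{straight}(ii) gives
$$\cE(X(\alpha))=\Phi_*(\xi(\alpha))-n.$$
If $\xi(\alpha_0)\in\partial W_*$, the corresponding formula with $n+1$ holds at the nearby parameters where $\xi(\alpha)\in W_*$. Unless $\xi$ is constant, $\xi^{-1}(\partial W_*)$ is locally a finite union of quasiarcs, and so is removable. In all cases $\cE\circ X$ is $Q$-quasiregular near $\alpha_0$. Since $\cE$ is holomorphic and not constant, $X$ is $Q$-quasiregular there too.

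Every component of $\Omega\sm M$ has a boundary point in $M\sm\{0\}$, where $X$ takes a value in $N$. So $X$ is not constant on any component.

Now let $\alpha_0\in M\sm\{0\}$, and let $D$ be a small disc about it. Choose a disc $D'$ about $X(\alpha_0)$ which misses $X(\partial D)$. It contains an interior point of $N$ whose unique preimage lies in $D$. As $X$ is conformal at that preimage, $X(\partial D)$ winds once around $D'$. Nonconstant quasiregular maps have positive local degrees, so each point of $D'\sm N$ has exactly one preimage in $D$. Points of $N$ have at most one. Hence $X$ is injective near $\alpha_0$.
\end{proof}

\subsection{A two-parameter family containing both families}\label{two}

Fix $\alpha_0\in\partial M\sm\{0\}$ and $r\in(1,1/k)$. Put $b_0=X(\alpha_0)$, which lies in $\partial N$. Abbreviate $f_{\alpha_0}$, $U_{\alpha_0}$, $V_{\alpha_0}$ to $f$, $U_f$, $V_f$. Let $\phi$ be the straightening map of $(f,T_{\alpha_0})$, and let $\mu=\mu_\phi$, so that $\|\mu\|_\infty\le k$. For $t\in\D_r$, let $\phi_t$ be the quasiconformal homeomorphism with coefficient $t\mu$ which fixes $0,1,\infty$.

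\begin{lemma}\label{width}
There is $\delta>0$ such that $\dist(\phi_t(U_f),\C\sm\phi_t(V_f))>\delta$ for all $t\in\D_r$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{mudecay}
|\mu(z)|\le C\big(1+|\im(z/\alpha_0)|\big)^{-2/3}.
\end{equation}
Outside $U_f$ this follows from \eqref{decay}. Suppose that $z\in U_f$ and that $|\im(z/\alpha_0)|$ is large. The orbit of $z$ follows the branch $z-\alpha_0+O(z^{-2})$ until it leaves $U_f$. During that time $\im(z/\alpha_0)$ changes by a bounded amount and $|\mu|$ is constant. This proves the claim.

Now integrate along lines parallel to $\alpha_0$, and then use the Cauchy--Schwarz inequality. This gives
$$\int_{|w-z|>1}\frac{|\mu(w)|}{|w-z|^2}\,dA(w)\le C\int_{\mathbb R}\frac{dv}{(1+|v|)^{2/3}\,(1+|v-\im(z/\alpha_0)|)}\le C'$$
for every $z\in\C$.

Consider an annulus $\{\rho_1<|w-z|<\rho_2\}$ with $\rho_1\ge1$. By the length--area estimate used in the Teichm\"uller--Wittich theorem \cite[V.6]{LV}, the map $\phi_t$ changes its modulus by at most a constant multiple of the integral above. Hence $\rho^{-1}\diam\phi_t(\D(z,\rho))$ varies by a bounded factor as $\rho$ ranges over $[1,\infty)$. For $\rho>2|z|+1$ this quantity is comparable to the one with $z=0$, which is comparable to $1$ by the normalisation.

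So $\diam\phi_t(\D(z,1))\asymp1$, uniformly in $z$ and $t$. The lemma follows from Proposition \ref{motion}(ii) and the uniform quasisymmetry of the maps $\phi_t$.
\end{proof}

Let $\Pi=\D_r\times\D_\delta$. For $\omega=(t,\lambda)\in\Pi$ define
$$f_\omega=\phi_t\circ f\circ\phi_t^{-1}-\lambda:\ \phi_t(U_f)\to\phi_t(V_f)-\lambda.$$
This is a holomorphic family of holomorphic maps. By Lemma \ref{width}, the map equal to $\phi_t$ on $\ov{U_f}$ and to $\phi_t-\lambda$ off $V_f$ is a holomorphic motion over $\Pi$.

By (Q1), applied in the variable $\lambda$, each map of this motion extends to a quasiconformal homeomorphism. By (Q1) again, the extensions can be chosen to depend holomorphically on $\omega$ near any given point. Composing them with $T_{\alpha_0}$, we obtain tubings $T_\omega$ for $f_\omega$ which are locally holomorphic in $\omega$.

For $b\in N\sm\{0\}$ put
$$\cH_b=\{\omega\in\Pi:\ f_\omega\text{ is hybrid equivalent to }p_b\}.$$
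These sets are pairwise disjoint. Since $\mu=0$ on $K(f)$, the set $\cH_{b_0}$ contains the axis $\D_r\times\{0\}$.

We have $\phi=\sigma\phi_1+\text{const}$ for some $\sigma\ne0$. After decreasing $\delta$, we claim that
\begin{equation}\label{slices}
(0,\lambda)\in\cH_b\iff X(\alpha_0+\lambda)=b,\qquad (1,\lambda)\in\cH_b\iff b_0+\sigma\lambda=b.
\end{equation}
For the first statement, $f_{0,\lambda}$ and $f_{\alpha_0+\lambda}$ are branches of the same correspondence. They have the same non-escaping orbits, by Lemma \ref{same}. When their common filled Julia set is connected, the identity is thus a hybrid equivalence between them.

For the second, $f_{1,\lambda}$ is affinely conjugate to the restriction of $p_{b_0+\sigma\lambda}$ to $\phi(U_f)$. The exterior of $\phi(U_f)$ is a forward invariant domain for this rational map. By Proposition \ref{straight}(ii), it contains a sector at $\infty$ about the attracting direction. So it lies in the parabolic basin, and every orbit in the basin enters it. The filled Julia set of the restriction is therefore $K_{b_0+\sigma\lambda}$, and the claim follows.

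The next proof follows the method used by Douady and Hubbard \cite[Chapter II]{DH} for polynomial-like maps.

\begin{lemma}\label{analytic}
Each $\cH_b$ is an analytic subset of $\Pi$. If $b_j\to b_0$ and $\omega_j\in\cH_{b_j}$ converge to $\omega\in\Pi$, then $\omega\in\cH_{b_0}$.
\end{lemma}

\begin{proof}
The second statement follows from Lemmas \ref{limit} and \ref{rigid}(b).

For the first, work in a ball on which $T_\omega$ is holomorphic and which contains a point $\omega_0\in\cH_b$. Let $U_0$ be the domain of $f_{\omega_0}$, and put $m_\omega=T_\omega\circ T_{\omega_0}^{-1}$. Take the Beltrami coefficient of $m_\omega$ outside $U_0$, pull it back by the iterates of $f_{\omega_0}$, and extend it by $0$ on $K(f_{\omega_0})$. Let $\psi_\omega$ integrate the result, normalised to agree with $m_\omega$ at $\infty$ and at two other points outside $U_0$. Both $m_\omega(z)$ and $\psi_\omega(z)$ are holomorphic in $\omega$. So it suffices to show that
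$$\omega\in\cH_b\iff\psi_\omega=m_\omega\ \text{ outside }U_0.$$

Suppose that the two maps agree outside $U_0$. Then $\psi_\omega\circ f_{\omega_0}\circ\psi_\omega^{-1}$ is holomorphic, and has the same domain and boundary values as $f_\omega$. It therefore equals $f_\omega$, and $\psi_\omega$ is a hybrid equivalence.

Conversely, let $\omega\in\cH_b$, and let $\varphi$ and $\varphi_0$ straighten $f_\omega$ and $f_{\omega_0}$. By Proposition \ref{straight}(ii), the conformal maps $\varphi\circ T_\omega$ and $\varphi_0\circ T_{\omega_0}$ both equal $\Phi_b^{-1}\circ\Phi_*$ on a petal. So they agree on $E$. Thus $\varphi^{-1}\circ\varphi_0=m_\omega$ outside $U_0$. This map conjugates $f_{\omega_0}$ to $f_\omega$, and its Beltrami coefficient vanishes on $K(f_{\omega_0})$. Hence it equals $\psi_\omega$.
\end{proof}

\subsection{Quasiconformality on $\partial M$}\label{holonomy}

We do not know that every slice $\{t\}\times\D_\delta$ is transverse to the hybrid classes. The next proposition shows that we lose only a discrete set of slices.

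\begin{prop}\label{holmot}
There is a closed discrete subset $\Sigma$ of $\D_r$, containing neither $0$ nor $1$, with the following property. Let $D\Subset\D_r\sm\Sigma$ be a domain containing $0$ and $1$. Then there are a neighbourhood $O$ of $0$ and a holomorphic motion $\eta_t$ of $O\cap(\partial M-\alpha_0)$ in $\C$, over $D$, such that
$$\eta_0(\lambda)=\lambda,\qquad\eta_t(0)=0,\qquad \eta_1(\lambda)=\big(X(\alpha_0+\lambda)-b_0\big)/\sigma.$$
\end{prop}

\begin{proof}
\emph{Step 1: the leaves.} Given $n$ and $\rho\in\D$, the set of $b$ for which $p_b$ has a cycle of period $n$ and multiplier $\rho$ is defined by algebraic conditions and is bounded. It is therefore finite. Call $b\in N$ \emph{regular} if $p_b$ has an attracting cycle whose multiplier has nonzero derivative with respect to $b$. By the finiteness just noted, regular parameters are dense among those with an attracting cycle. So they accumulate at every point of $\partial N$.

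Let $b$ be regular and let $\omega\in\cH_b$. The attracting cycle of $f_\omega$ persists near $\omega$, and its multiplier is a holomorphic function. Hybrid equivalences preserve attracting multipliers. So the level set of this function through $\omega$ is covered by finitely many of the disjoint closed sets $\cH_{b'}$. Near $\omega$, the set $\cH_b$ therefore coincides with that level set.

Thus $\cH_b$ is a curve. By \eqref{slices}, it meets each of the slices $t=0$ and $t=1$ in at most one point. It does so transversally, because $b$ is regular and $X$ is conformal on the interior of $M$.

\smallskip
\emph{Step 2: the exceptional set.} By \eqref{slices}, $\cH_{b_0}$ meets the slices $t=0$ and $t=1$ only on the axis. So it is a proper analytic subset of $\Pi$. Its irreducible components other than the axis meet the axis in a closed discrete set $\Sigma'\times\{0\}$. Put $\Sigma=\Sigma'\sm\{0,1\}$.

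\smallskip
\emph{Step 3: leaves near $t=0$ and $t=1$.} Take small disjoint discs $D_0,D_1\subset D$, centred at $0$ and $1$, such that $\cH_{b_0}$ misses $\ov{D_i}\times\partial\D_{\delta/2}$. By Lemma \ref{analytic}, so does $\cH_b$ for all regular $b$ close to $b_0$. Then $\cH_b\cap(D_i\times\D_{\delta/2})$ is a finite branched cover of $D_i$. By Step 1 and \eqref{slices} it has degree one, so it is the graph of a holomorphic function $\lambda_b$.

This function is bounded. It has no zeros, since the axis lies in $\cH_{b_0}$. Its value at the centre of $D_i$ tends to $0$ as $b\to b_0$. By Hurwitz's theorem, $\lambda_b\to0$ locally uniformly on $D_i$.

\smallskip
\emph{Step 4: continuation.} Remove from $D$ smaller closed discs concentric with $D_0$ and $D_1$. This leaves a domain $D'$ whose closure misses $\Sigma'$. Choose $\delta'<\delta/2$ such that $\cH_{b_0}$ meets $\ov{D'}\times\ov\D_{\delta'}$ only in the axis.

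For regular $b$ close to $b_0$, Lemma \ref{analytic} shows that $\cH_b\cap(D'\times\D_{\delta'})$ is a finite branched cover of $D'$. Counting over a point of $D'\cap D_0$, we see from Step 3 that its degree is one. So it is a graph, and it agrees with the graphs of Step 3 over $D'\cap D_0$ and $D'\cap D_1$. We obtain a holomorphic function $\lambda_b$ on $D$, with
$$\lambda_b(0)=X^{-1}(b)-\alpha_0,\qquad\lambda_b(1)=(b-b_0)/\sigma.$$

These graphs are disjoint from one another and from the axis. Together with the axis they define a holomorphic motion over $D$. By (Q1) it extends to the closure, which contains all points of $\partial M-\alpha_0$ near $0$. The formula for $\eta_1$ persists because $X$ is continuous.
\end{proof}

\begin{prop}\label{qr}
The map $X$ is $Q$-quasiregular on the whole of $\Omega$.
\end{prop}

\begin{proof}
Let $\alpha_0\in\partial M\sm\{0\}$. Apply Proposition \ref{holmot} with $D$ simply connected. By (Q1), $X$ agrees on $\partial M$ near $\alpha_0$ with a quasiconformal map. By Proposition \ref{outside} and (Q2), $X$ is quasiconformal near $\alpha_0$.

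It remains to bound the dilatation almost everywhere on $\partial M$. We may suppose that $\alpha_0$ is a Lebesgue density point of $\partial M$ at which $X$ has an invertible derivative $L$.

Exhaust $\D_r\sm\Sigma$ by domains $D_j$ as in Proposition \ref{holmot}, with neighbourhoods $O_j$ and motions $\eta^j_t$. Choose $\rho_j\to0$ with $\D_{j\rho_j}\subset O_j$. For each $q\in\mathbb Q+i\mathbb Q$, density gives points $w_j(q)\in\partial M-\alpha_0$ with $w_j(q)/\rho_j\to q$. We take $w_j(0)=0$. For $q\ne0,1$ and large $j$, the holomorphic function
$$t\longmapsto\eta^j_t(w_j(q))/\eta^j_t(w_j(1))$$
omits $0,1,\infty$. Its value at $t=0$ tends to $q$.

By the theorems of Montel and Hurwitz and a diagonal argument, a subsequence converges to a holomorphic motion of $\mathbb Q+i\mathbb Q$ over $\D_r\sm\Sigma$. By (Q1) this extends to a holomorphic motion $G_t$ of $\C$. We have $G_0=\mathrm{id}$ and $G_1=L/L(1)$.

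The Beltrami coefficient of $G_t$ is a holomorphic function of $t$, with values in the unit ball of $L^\infty$. Being bounded, it extends across $\Sigma$. The Schwarz lemma now gives $|\mu_L|\le1/r$. Letting $r\to1/k$, we obtain $|\mu_L|\le k$.
\end{proof}

\subsection{The root}\label{root}

\begin{lemma}\label{main}
Let $\alpha\to0$ within a closed subsector of $S_{\pi/3}$. Then eventually $\alpha\in M$, and $X(\alpha)\sim\sqrt2\,\alpha^{3/4}$.
\end{lemma}

\begin{proof}
For $s=(1/4+1/\alpha)^{1/2}$ we have $y(s)-\alpha=x(s)$. The point $x(s)$ lies in $S-\alpha$, so by Lemma \ref{same} it is a fixed point of $f_\alpha$. Its multiplier is
$$\frac{y'(s)}{x'(s)}=1-\frac{2s\alpha^2}{x'(s)}=1-2\alpha^{3/2}(1+O(\alpha)),$$
which lies in $\D$. The straightening map is conformal near an attracting fixed point, so this multiplier equals $1-X(\alpha)^2$. Since $X$ omits $-N$, we have $X(\alpha)\in N$, and the lemma follows.
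\end{proof}

\begin{prop}\label{atroot}
Put $Y=X^2$ and $Y(0)=0$.

(i) As $\alpha\to0$ in $M$, we have $\limsup|\arg\alpha|=\pi/3$ and $Y(\alpha)\sim2\alpha^{3/2}$.

(ii) There are $\vartheta>\pi/3$ and $\rho_0>0$ such that $Y$ is quasisymmetric on the closure of $S_\vartheta\cap\D_{\rho_0}$.
\end{prop}

\begin{proof}
For small $\rho$, consider the rescalings $X_\rho(z)=X(\rho z)/(\sqrt2\rho^{3/4})$. They are $Q$-quasiregular by Proposition \ref{qr}, and they omit $0$, $-1$ and $\infty$. So they form a normal family. By Lemma \ref{main}, every limit $X_0$ as $\rho\to0$ is a nonconstant quasiregular map on $S_\theta$, equal to $z^{3/4}$ for $|\arg z|\le\pi/3$. By Hurwitz's theorem it omits $0$ and $\infty$. It follows that
\begin{equation}\label{size}
|Y(\alpha)|\asymp|\alpha|^{3/2}\quad\text{near $0$, in each closed subsector of }S_\theta.
\end{equation}

We claim that $X_0$ takes each value $w\ne0$ with $|\arg w|\le\pi/4$ only once, counting multiplicity. Otherwise some $w'\in S_{\pi/4}$ close to $w$ would be taken at least twice by $X_\rho$, for arbitrarily small $\rho$. But $\sqrt2\rho^{3/4}w'\in N$ for small $\rho$, because $\D\subset\mathcal M_1$. By Proposition \ref{outside}, $X$ takes each value in $N\sm\{0\}$ exactly once, with local degree one. This proves the claim.

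(i) Let $\alpha_j\to0$ in $M$, and rescale by $\rho_j=|\alpha_j|$. By \eqref{lune} we may suppose that $\alpha_j/\rho_j\to z\in S_\theta$ and that $X_{\rho_j}\to X_0$. By \eqref{BE}, $|\arg X_0(z)|\le\pi/4$. The claim then gives $|\arg z|\le\pi/3$ and $X_0(z)=z^{3/4}$. With Lemma \ref{main}, this proves (i).

(ii) We first show that $Y$ is injective on $S_{\vartheta'}\cap\D_{2\rho_0}$ for some $\vartheta'\in(\pi/3,\theta)$ and $\rho_0>0$. If not, there are points $\alpha_j\ne\alpha_j'$ tending to $0$, with $Y(\alpha_j)=Y(\alpha_j')$, whose arguments accumulate only in $[-\pi/3,\pi/3]$. By \eqref{size}, $|\alpha_j|\asymp|\alpha'_j|$. Rescale by $|\alpha_j|$ and pass to a subsequence. The two limit points coincide, since $z^{3/2}$ is injective for $|\arg z|\le\pi/3$. Then $X_0^2$, and hence $X_0$, has local degree at least two at this point. This contradicts the claim.

Fix $\vartheta\in(\pi/3,\vartheta')$, and let $G$ be the closure of $S_\vartheta\cap\D_{\rho_0}$. As $G$ is convex, it suffices by \cite{TV} to prove that
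$$|Y(\alpha_1)-Y(\alpha_2)|\le C|Y(\alpha_1)-Y(\alpha_3)|\quad\text{if }\alpha_i\in G\text{ and }|\alpha_1-\alpha_2|\le|\alpha_1-\alpha_3|.$$
If $|\alpha_1-\alpha_3|$ is at most a small fixed multiple of $|\alpha_1|$, this is the interior distortion estimate for the $Q$-quasiconformal map $Y$ on $S_{\vartheta'}\cap\D_{2\rho_0}$.

Otherwise put $\rho=\max(|\alpha_1|,|\alpha_3|)$, so that $\rho\asymp|\alpha_1-\alpha_3|$. By \eqref{size}, the left side is $O(\rho^{3/2})$. It remains to see that $|Y(\alpha_1)-Y(\alpha_3)|\ge c\rho^{3/2}$. If one of $|\alpha_1|$, $|\alpha_3|$ is much smaller than the other, this follows from \eqref{size}. If they are comparable, it follows by compactness. Indeed every $X_0^2$ is injective on $S_{\vartheta'}$, being a nonconstant limit of $Q$-quasiconformal maps.
\end{proof}

\subsection{Completing the proof of the Main Theorem}\label{final}

\emph{Part (i).} By Proposition \ref{atroot}(ii) and (Q4), the restriction of $Y$ to $G$ extends to a quasiconformal homeomorphism $H_0$ of $\Ch$. By Proposition \ref{atroot}(i), there is $\rho_1<\rho_0$ such that $M\cap\ov\D_{\rho_1}\subset S_\vartheta\cup\{0\}$.

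Define $H=H_0$ on $\D_{\rho_1}$, and $H=Y$ on a small neighbourhood of $M\sm\D_{\rho_1}$. The two definitions agree on the overlap. By Propositions \ref{outside} and \ref{qr}, $H$ is quasiregular and locally injective near $M$. It is injective on the compact connected set $M$, where it equals $1-\chi$. So it is quasiconformal on a domain containing $M$.

By (Q4), $H|M$ extends to a quasiconformal homeomorphism of $\Ch$. The changes of coordinate $a\mapsto\alpha$ and $Y\mapsto1-Y$ are M\"obius, so this proves (i).

\smallskip
\emph{Part (ii).} This is Proposition \ref{atroot}(i), since $\alpha\sim(7-a)/6$.

\smallskip
\emph{Part (iii).} Let $H$ be $Q'$-quasiconformal near $\alpha=0$ and equal to $Y$ on $M$. By Lemma \ref{main}, a subsequence of the maps $H(\rho z)/(2\rho^{3/2})$ converges, as $\rho\to0$, to a $Q'$-quasiconformal homeomorphism of $\C$ which equals $z^{3/2}$ on $S_{\pi/3}$.

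Consider the complementary sector in logarithmic coordinates. The limit maps a strip of height $4\pi/3$ onto a strip of height $\pi$, and stretches both boundary lines by $3/2$. By quasisymmetry, the image of a rectangle of length $l$ lies between two rectangles of length $3l/2+O(1)$. The curves joining its horizontal sides have modulus $3l/(4\pi)$, and their images have modulus $3l/(2\pi)+O(1)$. Letting $l\to\infty$ gives $Q'\ge2$. \qed

\section{Proof of the Corollary to the Main Theorem}\label{cor}

A quasiconformal homeomorphism of $\Ch$ and its inverse are H\"older continuous and preserve sets of zero area. The homeomorphism in part (i) maps $\partial\m$ onto $\partial\mathcal M_1$. By part (ii), $|7-\chi^{-1}(B)|\asymp|1-B|^{2/3}$ as $B\to1$ in $\mathcal M_1$, which excludes any larger exponent. \qed

\appendix
\section{Appendix: Proof of Proposition \ref{motion}}

Put $\gamma=\kappa\alpha$ and $\zeta=\gamma|z|^2$. Since $\re\zeta\ge0$, we have $|1+\zeta|\asymp|1+3\zeta|\asymp1+|\zeta|$. We assume that $\kappa r_0\le1$.

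\medskip
\noindent\textbf{Off the collar.} At a point $s$ with $|s|>10$, the derivative of $\Theta_\gamma$ multiplies tangential vectors by $1+\gamma(|s|^2-100)$. It multiplies radial vectors by that number plus $2\gamma|s|^2$. The ratio of the radial factor to the tangential one is bounded and has real part at least $1$. So $\Theta_\gamma$ is uniformly quasiconformal. The same then holds for $\Theta^\pm_\gamma$, and for $\tau_\alpha$ off the collar.

\medskip
\noindent\textbf{Two estimates.} Let $\Theta^0(z)=z(1+\gamma|z|^2)$. Its derivative multiplies radial vectors by $1+3\zeta$ and tangential vectors by $1+\zeta$. We claim that on the collar
\begin{align}
\Theta^+_\gamma-\Theta^-_\gamma&=O(\kappa|\alpha|),\label{e1}\\
D\Theta^\pm_\gamma&=D\Theta^0+O(\kappa^{1/2})(1+|\zeta|),\label{e2}
\end{align}
with constants depending only on $r_0$. At points of the collar with $|z|\le5$, both maps $\Theta^\pm_\gamma$ are the identity, and the claim is clear.

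For $|z|>5$, let $s=x^{-1}(z)$ and $s'=y^{-1}(z)$, using the branches at infinity. Then $s-s'=O(|z|^{-2})$. Put $d=y-x$ and $\Delta=y\circ\Theta_\gamma-y$. We have
$$\Theta^+_\gamma(z)-\Theta^-_\gamma(z)=\big[\Delta(s')-\Delta(s)\big]+\big[d(\Theta_\gamma(s))-d(s)\big].$$
The segment from $s$ to $\Theta_\gamma(s)$ has length at most $|\gamma||s|^3$. On it, $d'$ and $y''$ are $O(|s|^{-3})$. So the second bracket is $O(|\gamma|)$, and $D\Delta=O(|\gamma||s|^2)$. The first bracket is therefore $O(|\gamma|)$ as well. This proves \eqref{e1}.

For \eqref{e2}, first let $|z|\le\kappa^{-1/4}$. Then all three derivatives are $I+O(\kappa^{1/2})$. Now let $|z|\ge\kappa^{-1/4}$. Then $s/z$, $s'/z$ and the values of $x'$ and $y'$ which occur in the chain rule are all $1+O(\kappa^{1/2})$. This proves \eqref{e2}.

\medskip
\noindent\textbf{On the collar.} Write $o(1)$ for quantities which can be made uniformly small by choosing $\pi/2-\hat\theta$, then $\epsilon$, and then $\kappa$ small. The level curves of $\beta$ are graphs over the imaginary axis, with slope at most $\cot\hat\theta+\epsilon$. So $\nabla\beta=m\,ie$, where $e=i+o(1)$ is a unit vector and $m\asymp\epsilon^{-1}(1+|z|^2)$.

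If $|z|\ge1$, then $e$ is radial up to an error $o(1)$. If $|z|\le1$, then $\zeta=o(1)$. In both cases \eqref{e1} and \eqref{e2} give
\begin{align*}
D\tau_\alpha(e)&=(1+3\zeta)\,e\,(1+o(1)),\\
D\tau_\alpha(ie)&=(1+\zeta)\,ie\,(1+o(1))-m\alpha\,(1+o(1)).
\end{align*}
Hence
$$\frac{D\tau_\alpha(ie)}{i\,D\tau_\alpha(e)}=\frac{1+\zeta}{1+3\zeta}\,(1+o(1))+\frac{m\alpha}{1+3\zeta}\,(1+o(1)).$$
The first fraction lies in the closed disc with diameter $[1/3,1]$. The second equals $m/(\alpha^{-1}+3\kappa|z|^2)$. It lies in $S_\theta$, and its modulus is at most $C(r_0+\kappa^{-1})/\epsilon$. Since $\theta<\pi/2$, the whole expression lies in a compact subset of the right half-plane which is independent of $z$ and $\alpha$. So $\tau_\alpha$ has positive Jacobian and uniformly bounded dilatation on the collar.

\medskip
\noindent\textbf{Conclusion.} (i) We have shown that $\tau_\alpha$ is uniformly quasiregular. For fixed $\alpha$ we have $\tau_\alpha(z)\sim\Theta^0(z)$ as $z\to\infty$. So $\tau_\alpha$ is proper of degree one, and is a homeomorphism.

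(ii) On the collar, $D\tau_\alpha$ expands every vector by a factor comparable to $1+|\zeta|$. So the gradient of $\beta\circ\tau_\alpha^{-1}$ is $O(m/(1+|\zeta|))=O(1/|\alpha|)$. This function equals $0$ on $U_\alpha$ and $1$ off $V_\alpha$, which proves (ii).

(iii) Fix $\alpha$, and let $z$ be large. Then
$$\Theta^-_\gamma(z)=\gamma s(|s|^2-100)+s+O(|z|^{-3}),$$
and the error term has bounded derivative. The same formula holds for $\Theta^+_\gamma$, with $s'$ in place of $s$. Hence $\tau_\alpha=\alpha\Xi+\Xi_\alpha$, where $\Xi$ does not depend on $\alpha$ and
$$\Xi_\alpha=(1-\beta)\big(s+O(|z|^{-3})\big)+\beta\big(s'+O(|z|^{-3})\big).$$
Since $\nabla\beta=O(|z|^2)$ and $s-s'=O(|z|^{-2})$, the derivative of $\Xi_\alpha$ is bounded. Therefore $D\tau_\alpha=(\alpha/4)D\tau_4+O(1)$. Both $D\tau_\alpha$ and $D\tau_4$ expand every vector by a factor comparable to $|z|^2$. So the Beltrami coefficient of $\tau_4\circ\tau_\alpha^{-1}$ at $\tau_\alpha(z)$ is $O(|z|^{-2})$. As $|\tau_\alpha(z)|\asymp|z|^3$, this proves (iii).

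(iv) We have $\partial V_4=\Theta^+_{4\kappa}(\partial S)-4$. For real $\gamma$, the maps $\Theta^0$ and $\Theta_\gamma$ preserve rays from the origin. By \eqref{e2}, the tangent directions of $\partial V_4$ are within $O(\kappa^{1/2})$ of $e^{\pm i\hat\theta}$. They tend to $e^{\pm i\hat\theta}$ because $y$ is tangent to the identity at $\infty$. \qed

\end{document}
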